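\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Bb}{\mathscr B_b(\R^{m+d})}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\X}{\mathbf X}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Degenerate Fokker-Planck Equations:\\ A Short Proof of the Bismut Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By applying the inequality $\e^a\ge 1+a$ to a Girsanov density, and testing
against both $f$ and $1-f$, we give a short proof of the derivative formula of
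Guillin and Wang for degenerate diffusions on $\R^m\times\R^d$, under their
original assumption. The proof needs one second moment bound under the original
probability. No moment or entropy estimate of the density, and no uniform
integrability argument, is required. It also gives a first order expansion of
the transition probability in total variation.
\end{abstract}

\section{Introduction}

A Bismut formula \cite{Bismut,EL} writes the derivative of a diffusion semigroup
as an expectation of the test function against a random weight, and so yields
regularity estimates for test functions that are merely bounded. For stochastic
Hamiltonian systems an explicit weight was found by Zhang \cite{Zhang} through
Malliavin calculus. Guillin and Wang \cite[Theorem 2.2]{GW} then used coupling by
change of measure, in the spirit of \cite{ATW}, to obtain a family of such
formulae under a Lyapunov condition that allows very fast growth of the drift.
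Their gradient estimates and Harnack inequalities with power rest on this
theorem. A version of it is used in the recent work \cite{YZ} on underdamped
Langevin dynamics.

The coupling of \cite{GW} is a simple deterministic shift of the path. The work
lies in differentiating its Girsanov density $R^\vv$ with respect to the size
$\vv$ of the shift. In \cite[Lemmas 2.3 and 2.4]{GW}, an entropy estimate first
shows that $R^\vv$ is a martingale. The stopped density is then differentiated in
$\vv$, and an $L\log^{1/2}L$ estimate, based on moment bounds under the changed
probabilities, shows that $(R^\vv-1)/\vv$ is uniformly integrable. The shorter
versions of this step that we know of need stronger hypotheses. Bao, Wang and Yuan
\cite[Section 2]{BWY}, who treat equations with delay, use fourth moments of the
control, which come from an additional gradient bound on the Lyapunov function.
In \cite[Section 3]{W10} and \cite[Theorem 3.1]{HM} the drift has bounded
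gradient. The Malliavin calculus approach of Wang and Zhang \cite{WZ} reaches more
general equations, but assumes bounds on the gradient of the Lyapunov function
and on the second derivatives of the drift.

The purpose of this note is to remove that step. We keep the coupling of
\cite{GW}, but differentiate only $\log R^\vv$, for which It\^o's isometry is
enough. The inequality $R^\vv\ge1+\log R^\vv$ gives a lower bound for the
increment of the semigroup, and replacing $f$ by $1-f$ turns it into the matching
upper bound.

The ingredients are classical. Lemma \ref{L} below is the usual localization of
Girsanov's theorem. Using conservation of mass to make a one-sided bound
two-sided is the idea of Scheff\'e's lemma \cite{Scheffe}, and normalization plays
a similar role in Le Cam's differentiability in quadratic mean, see
\cite{Pollard}. Computing $-\E\log R^\vv$ under the original probability is
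familiar from entropy bounds on Wiener space, see \cite[Proposition 1]{Lehec}.
Our contribution is the observation that these ideas give the whole theorem; we
have not found this argument in the literature.

We now fix the framework, which is that of \cite{GW}. On
$\R^{m+d}=\R^m\times\R^d$ consider
\begin{equation}\label{E}
\begin{cases}
\dd X_s=AY_s\,\dd s,\\
\dd Y_s=\sigma_s\,\dd B_s+Z_s(X_s,Y_s)\,\dd s.
\end{cases}
\end{equation}
Here $B$ is a Brownian motion in $\R^d$, the $m\times d$ matrix $A$ has rank $m$,
the $d\times d$ matrices $\sigma_s$ are invertible, $Z_s\in C^1(\R^{m+d};\R^d)$,
and both $\sigma_s$ and $Z_s$ depend continuously on $s\ge0$. The generator is
$$
L_s=\tfrac12\operatorname{Tr}(\sigma_s\sigma_s^*\nabla_y^2)
+\ip{Z_s(x,y)}{\nabla_y}+\ip{Ay}{\nabla_x}.
$$
We write $\X_s=(X_s,Y_s)$ for the solution starting from $\x\in\R^{m+d}$, and
$P_tf(\x)=\E f(\X_t)$ for $f$ in the space $\Bb$ of bounded measurable functions.
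The basic example is the kinetic Fokker-Planck equation, where $m=d$,
$A=\sigma_s=I$ and $Z_s(x,y)=-\nabla V(x)-y$.

Section 2 contains the theorem and its complete proof. Section 3, which is not
needed for the theorem, records the resulting expansion in total variation.

\section{Derivative formula}

Fix $t>0$, and let $\nabla_h$ be the derivative in the direction $h$. The
assumption of \cite{GW} is the following.

\paragraph{(A)} \emph{There are a constant $C>0$ and a $C^2$ function $W\ge1$ on
$\R^{m+d}$ with compact level sets $\{W\le r\}$ such that, for all $s\in[0,t]$,
$$
L_sW\le CW,\qquad
|Z_s(\x)-Z_s(\y)|^2\le C|\x-\y|^2W(\y)\quad\text{if }|\x-\y|\le1.
$$}

In particular, $Z_s$ is Lipschitz on compact sets uniformly in $s\in[0,t]$, so
\eqref{E} has a unique strong solution up to explosion, whose law does not depend
on the choice of the driving Brownian motion. Besides this and basic It\^o
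calculus, we use only Girsanov's theorem in its bounded form
\cite[Theorem 3.5.1 and Corollary 3.5.13]{KS}: \emph{if $\eta$ is progressively
measurable and $\int_0^t|\eta_s|^2\dd s$ is bounded by a constant, then
$R=\exp[\int_0^t\ip{\eta_s}{\dd B_s}-\frac12\int_0^t|\eta_s|^2\dd s]$ has mean
one, and $B-\int_0^\cdot\eta_s\dd s$ is a Brownian motion on $[0,t]$ under
$R\,\PP$.}

\begin{thm}[Guillin and Wang \cite{GW}]\label{T}
Assume {\bf (A)}. From every initial point, the solution of \eqref{E} is
non-explosive on $[0,t]$, and hence on $[0,\infty)$ if {\bf (A)} holds for every
$t$. Let $u,v\in C^2([0,t])$ satisfy
\begin{equation}\label{uv}
u(t)=v'(0)=1,\qquad u(0)=v(0)=u'(0)=u'(t)=v'(t)=v(t)=0.
\end{equation}
For $h=(h_1,h_2)\in\R^{m+d}$ and $z\in\R^d$ with $Az=h_1$, put
\begin{align*}
\Theta_s&=\big(\{1-u(s)\}h_1+v(s)Ah_2,\ v'(s)h_2-u'(s)z\big),\\
\zeta_s&=\sigma_s^{-1}\big\{u''(s)z-v''(s)h_2+(\nabla_{\Theta_s}Z_s)(\X_s)\big\}.
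\end{align*}
Then for all $f\in\Bb$ and $\x\in\R^{m+d}$ the derivative $\nabla_hP_tf(\x)$
exists, and
\begin{equation}\label{B}
\nabla_hP_tf(\x)=\E\big[f(\X_t)M\big],\qquad M:=\int_0^t\ip{\zeta_s}{\dd B_s}.
\end{equation}
\end{thm}

\begin{proof}
(a) \emph{Non-explosion.} Let $T_n=\inf\{s\ge0:W(\X_s)\ge n\}$. It\^o's formula
for $\e^{-Cs}W(\X_s)$ and $L_sW\le CW$ give
$\E W(\X_{s\wedge T_n})\le\e^{Cs}W(\x)$ for $s\le t$. Thus
$\PP(T_n\le t)\le\e^{Ct}W(\x)/n\to0$, so there is no explosion on $[0,t]$. By
Fatou's lemma,
\begin{equation}\label{W}
\E W(\X_s)\le\e^{Cs}W(\x),\qquad s\in[0,t].
\end{equation}

(b) \emph{The shift.} Let $\vv\ne0$ with $|\vv|\sup_s|\Theta_s|\le1$, and set
$\tilde\X_s=(\tilde X_s,\tilde Y_s):=\X_s+\vv\Theta_s$. By \eqref{uv} we have
$\tilde\X_0=\x+\vv h$ and $\tilde\X_t=\X_t$. Since $Az=h_1$, the derivative of the
first component of $\Theta_s$ is $A$ times the second component. Therefore
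\begin{equation}\label{S}
\dd\tilde X_s=A\tilde Y_s\,\dd s,\qquad
\dd\tilde Y_s=\sigma_s(\dd B_s-\eta_s\,\dd s)+Z_s(\tilde\X_s)\,\dd s
\end{equation}
holds with $\eta=\eta^\vv$, where
$$
\eta^\vv_s:=\sigma_s^{-1}\big\{\vv u''(s)z-\vv v''(s)h_2
+Z_s(\X_s+\vv\Theta_s)-Z_s(\X_s)\big\}.
$$
As $Z_s$ is $C^1$, we have $\eta_s^\vv/\vv\to\zeta_s$ pointwise as $\vv\to0$. By
{\bf (A)} with $\y=\X_s$, we have $|\eta_s^\vv/\vv|^2\le cW(\X_s)$ for a constant
$c$ independent of $s$ and $\vv$. So \eqref{W}, dominated convergence and It\^o's
isometry show that $N_\vv:=\int_0^t\ip{\eta_s^\vv}{\dd B_s}$ satisfies
\begin{equation}\label{N}
\E N_\vv=0,\qquad \E N_\vv^2=\E\int_0^t|\eta_s^\vv|^2\dd s,\qquad
\frac{N_\vv}{\vv}\to M\ \text{ in }L^2(\PP).
\end{equation}

(c) \emph{Comparison.} By linearity we may assume $0\le f\le1$. Lemma \ref{L}
below, $\tilde\X_t=\X_t$ and $\e^a\ge1+a$ give
\begin{align*}
P_tf(\x+\vv h)
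&\ge\E\Big[f(\X_t)\Big(1+N_\vv-\frac12\int_0^t|\eta_s^\vv|^2\dd s\Big)\Big]\\
&\ge P_tf(\x)+\E\big[f(\X_t)N_\vv\big]-\frac12\E N_\vv^2.
\end{align*}
The same holds for $1-f$. Since $P_t1=1$ and $\E N_\vv=0$, the two inequalities
together say that
\begin{equation}\label{K}
\Big|P_tf(\x+\vv h)-P_tf(\x)-\E\big[f(\X_t)N_\vv\big]\Big|\le\frac12\E N_\vv^2.
\end{equation}
By \eqref{N} the right-hand side is $O(\vv^2)$. Dividing by $|\vv|$ and letting
$\vv\to0$, we obtain \eqref{B}.
\end{proof}

\begin{lem}\label{L}
Assume {\bf (A)}. Let $\eta$ be progressively measurable with
$\int_0^t|\eta_s|^2\dd s<\infty$ a.s., and let $\tilde\X$ be a continuous adapted
solution of \eqref{S} on $[0,t]$ with $\tilde\X_0=\tilde\x\in\R^{m+d}$. Put
$R_s=\exp[\int_0^s\ip{\eta_r}{\dd B_r}-\frac12\int_0^s|\eta_r|^2\dd r]$. Then
$$
P_tf(\tilde\x)\ge\E\big[R_tf(\tilde\X_t)\big],\qquad 0\le f\in\Bb.
$$
\end{lem}

\begin{proof}
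Let $\tau_n=t\wedge\inf\{s\le t:\int_0^s|\eta_r|^2\dd r\ge n\}$, where
$\inf\emptyset=\infty$. By Girsanov's theorem,
$B^n_s=B_s-\int_0^{s\wedge\tau_n}\eta_r\dd r$ is a Brownian motion on $[0,t]$ under
the equivalent probability $R_{\tau_n}\PP$. Let $\X^n$ solve \eqref{E} from
$\tilde\x$ with $B^n$ in place of $B$; by (a) it does not explode. On $[0,\tau_n]$
the processes $\X^n$ and $\tilde\X$ solve the same equation, so they coincide
there: the noise cancels in their difference, and Gronwall's lemma applies path
by path. Since $f\ge0$,
$$
P_tf(\tilde\x)=\E\big[R_{\tau_n}f(\X^n_t)\big]
\ge\E\big[R_tf(\tilde\X_t)1_{\{\tau_n=t\}}\big].
$$
The events $\{\tau_n=t\}$ increase to an event of probability one, and monotone
convergence finishes the proof.
\end{proof}

\paragraph{Remark 2.1} We did not need to know that $\E R_t=1$, and no moment was
estimated under a changed probability. Apart from the local Lipschitz property,
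{\bf (A)} served only to exclude explosion and to provide the dominating function
in (b). For the latter it is enough that, for the one initial point $\x$ and some
$r>0$,
$$
\E\int_0^t\sup_{|\y-\X_s|\le r}\|\nabla Z_s(\y)\|^2\,\dd s<\infty.
$$
A condition of this type was used by Wang \cite[Theorem 3.1]{W14} for the related
integration by parts formula.

\medskip
The following example, taken from \cite[Example 2.1]{GW}, shows why it is useful
to work with the first moment of $W$ only.

\paragraph{Example 2.1} (Kinetic Fokker-Planck equation) Let $m=d$,
$A=\sigma_s=I$ and $Z_s(x,y)=-\nabla V(x)-y$, where $V\ge0$ is $C^2$ and has compact
level sets. For $W(x,y)=\exp[2V(x)+|y|^2]$, a direct computation gives
$$
L_sW^p=\big\{pd+2p(p-1)|y|^2\big\}W^p,\qquad p\ge1.
$$
Taking $p=1$, we see that {\bf (A)} holds as soon as
$\sup_{|k|\le1}\|\nabla^2V(x+k)\|\le c\,\e^{V(x)}$ for some constant $c$ and all
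$x$. On the other hand, no power $W^p$ with $p>1$ satisfies $L_sW^p\le C'W^p$ for a
constant $C'$, and the bound $|\nabla_yW|\le\lambda W$ assumed in \cite{BWY} fails
for this $W$.

\section{Expansion in total variation}

Estimate \eqref{K} is uniform in $f$ and holds before passing to the limit. It
therefore also controls the remainder
$$
\rho(\x,h):=\sup_{0\le f\le1}\big|P_tf(\x+h)-P_tf(\x)-\nabla_hP_tf(\x)\big|.
$$

\begin{cor}
Assume {\bf (A)}. Then $\nabla_hP_tf(\x)$ is linear in $h$, and
$\rho(\x,h)=o(|h|)$ as $h\to0$. If in addition
\begin{equation}\label{A2}
\|\nabla Z_s(\x)-\nabla Z_s(\y)\|^2\le C|\x-\y|^2W(\y),
\qquad |\x-\y|\le1,\ s\in[0,t],
\end{equation}
then there are constants $c,\delta>0$ such that $\rho(\x,h)\le cW(\x)|h|^2$ for
all $\x\in\R^{m+d}$ and $|h|\le\delta$.
\end{cor}

\begin{proof}
Fix $(u,v)$ satisfying \eqref{uv} and take $z=A^*(AA^*)^{-1}h_1$. Then $\Theta$,
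$\zeta$ and $M$ are linear in $h$, and there is $\delta>0$ such that $\vv=1$ is
admissible in (b) whenever $|h|\le\delta$. Below, the constants $c_i$ do not
depend on $\x$, $h$ or $s$. By {\bf (A)},
\begin{equation}\label{D}
|\eta_s^1|^2+|\zeta_s|^2\le c_1|h|^2W(\X_s),
\end{equation}
so \eqref{K}, \eqref{B} and \eqref{W} yield
$$
\rho(\x,h)\le\Big(\E\int_0^t|\eta_s^1-\zeta_s|^2\dd s\Big)^{1/2}+c_2W(\x)|h|^2.
$$
Moreover,
$$
\eta_s^1-\zeta_s=\sigma_s^{-1}\int_0^1
\big\{\nabla Z_s(\X_s+r\Theta_s)-\nabla Z_s(\X_s)\big\}\Theta_s\,\dd r.
$$
This is $o(|h|)$ pointwise, so $\rho(\x,h)=o(|h|)$ by \eqref{D}, \eqref{W} and
dominated convergence. Under \eqref{A2} its norm is at most
$c_3|h|^2W(\X_s)^{1/2}$, and the last assertion follows from \eqref{W} and
$W\ge1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang, \emph{Harnack inequality and
heat kernel estimates on manifolds with curvature unbounded below,} Bull. Sci.
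Math. 130 (2006), 223--233.

\bibitem{BWY} J. Bao, F.-Y. Wang, C. Yuan, \emph{Derivative formula and Harnack
inequality for degenerate functional SDEs,} arXiv:1109.3907.

\bibitem{Bismut} J.-M. Bismut, \emph{Large Deviations and the Malliavin Calculus,}
Birkh\"auser, Boston, 1984.

\bibitem{EL} K. D. Elworthy, X.-M. Li, \emph{Formulae for the derivatives of heat
semigroups,} J. Funct. Anal. 125 (1994), 252--286.

\bibitem{GW} A. Guillin, F.-Y. Wang, \emph{Degenerate Fokker-Planck equations:
Bismut formula, gradient estimate and Harnack inequality,} J. Differential
Equations 253 (2012), 20--40; arXiv:1103.2817.

\bibitem{HM} X. Huang, X. Ma, \emph{Harnack inequality for distribution dependent
stochastic Hamiltonian system,} arXiv:2208.07082.

\bibitem{KS} I. Karatzas, S. E. Shreve, \emph{Brownian Motion and Stochastic
Calculus,} 2nd ed., Springer, New York, 1991.

\bibitem{Lehec} J. Lehec, \emph{Representation formula for the entropy and
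functional inequalities,} arXiv:1006.3028.

\bibitem{Pollard} D. Pollard, \emph{Another look at differentiability in quadratic
mean,} in: Festschrift for Lucien Le Cam, Springer, New York, 1997, 305--314.

\bibitem{Scheffe} H. Scheff\'e, \emph{A useful convergence theorem for probability
distributions,} Ann. Math. Statist. 18 (1947), 434--438.

\bibitem{W10} F.-Y. Wang, \emph{Coupling and applications,} arXiv:1012.5687.

\bibitem{W14} F.-Y. Wang, \emph{Integration by parts formula and shift Harnack
inequality for stochastic equations,} Ann. Probab. 42 (2014), 994--1019.

\bibitem{WZ} F.-Y. Wang, X.-C. Zhang, \emph{Derivative formula and applications
for degenerate diffusion semigroups,} arXiv:1107.0096.

\bibitem{YZ} X. Ye, Z. Zhang, \emph{Semigroup Hessian estimates for underdamped
Langevin dynamics,} arXiv:2611.26930.

\bibitem{Zhang} X. Zhang, \emph{Stochastic flows and Bismut formulas for
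stochastic Hamiltonian systems,} Stoch. Proc. Appl. 120 (2010), 1929--1949.

\end{thebibliography}
\end{document}
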